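\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ucbv}{\textup{\textsc{ucbv}}}
\newcommand{\uscbv}{\textup{\textsc{uscbv}}}
\newcommand{\vsc}{\textup{\textsc{vsc}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ub}{\mathcal{U}^{\bullet}}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathord{?}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\lsv}{\mathsf{lsv}}
\newcommand{\gc}{\mathsf{gc}}
\newcommand{\sv}{\mathsf{sv}}
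\newcommand{\sub}{\mathsf{sub}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\emp}{[\,]}
\newcommand{\fin}{[\,]^{\bullet}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ug}{\mathbf{g}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;\textsc{#1}}

\title{Useful Strong Call-by-Value: Syntax and Exact Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Useful evaluation keeps subterms shared and copies one only when the copy
leads to a function application. Barenbaum, Kesner and Milicich specified
useful call-by-value inductively and gave an intersection type system $\U$
that counts its steps exactly. Their strategy stops at abstractions, and they
asked whether the specification and the type system extend to strong
evaluation.

We answer both questions positively. We extend their strategy to a strong one,
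\uscbv, which normalises each shared abstraction once, in place. We extend
system $\U$ with a single idempotent mark, obtaining system $\Ub$. Our main
result is that a term has a tight derivation with counters $(m,e,g,n)$ if and
only if every maximal evaluation performs exactly $m$ function applications,
$e$ substitutions and $g$ garbage collections, and ends in a shared normal
form of size exactly $n$.

We then use the type system to show that \uscbv{} terminates on precisely the
terms that have a normal form in the strong Value Substitution Calculus. It
never takes more function application steps than the external strategy of that
calculus, and sometimes takes exponentially fewer. Finally, it can be
implemented in time polynomial in $m$ and in the size of the input.
\end{abstract}

\section{Introduction}

Proof assistants compare programs by normalising them, so they must evaluate
inside the bodies of functions~\cite{GL02}. Such evaluation is called
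\textbf{strong}, as opposed to \textbf{weak}. The result of $k$ steps of
$\beta$-reduction can have size exponential in $k$, so efficient evaluators
work with \emph{sharing}. Sharing is expressed here by \emph{explicit
substitutions} (ESs): in $t\es{x}{u}$, all occurrences of $x$ in $t$ refer to
one copy of $u$.

\textbf{Useful evaluation}, due to Accattoli and Dal Lago~\cite{AL14} and
adapted to call-by-value (CBV) in~\cite{AS15,AG19}, limits when a shared term
may be copied. Barenbaum, Kesner and Milicich~\cite{BKM24} summarise it in two
principles: terms headed by a free variable are never copied, and abstractions
are copied only to positions where they are applied. They turn these
principles into an inductively defined weak strategy, \ucbv.

Going under abstractions raises a new problem. In
$(y\,x\,x)\es{x}{\lambda z.\,t}$ the abstraction belongs to the result, so $t$
must be normalised, but the second principle forbids substituting for $x$. If
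we substitute anyway, then $t$ is evaluated twice, and nesting this pattern
gives exponential cost. The abstract machine of Accattoli, Condoluci and
Sacerdoti Coen~\cite{ACS21} avoids this by evaluating $t$ once, inside the ES,
after all copies of the abstraction have been made. They call this
\emph{implosive sharing}.

\paragraph{Quantitative Interpretations.}
Derivations in non-idempotent intersection type systems bound the length of
evaluation~\cite{dC18}, and \emph{tight} derivations measure it
exactly~\cite{AGK18}. For CBV, such systems descend from
Ehrhard's~\cite{Ehr12}. Two lines of work come closest to ours.

The first is system $\U$~\cite{BKM24}. Its main theorem says that a term is
tightly typable with counters $(m,e)$ if and only if it terminates in \ucbv{}
after $m$ function applications and $e$ substitutions. The subsequent
versions~\cite{BKM26a,BKM26b} also concern weak evaluation. The most recent one
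adds that \ucbv{} terminates on the same terms as the weak Value Substitution
Calculus (\vsc)~\cite{AP12}. The conclusions of~\cite{BKM24} pose two problems
about the strong case: to specify useful strong CBV inductively, and to give it
a quantitative type system.

The second is the work of Accattoli, Guerrieri and Leberle~\cite{AGL21,AGL23},
who characterise by types the termination of the \emph{external strategy} of
the strong \vsc. That strategy copies values without restriction. Their exact
bounds concern its function application steps and the size of the normal form
in which no value is shared. As far as we know, no type system has measured
useful strong CBV, with or without implosive sharing. The machine of Biernacka,
Charatonik and Drab~\cite{BCD21} implements a different notion of strong CBV
termination (see~\cite{AGL23}), which we do not consider.

\paragraph{Contributions.}
We solve the two problems of~\cite{BKM24}.

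In \textbf{Section~\ref{sec:strategy}} we define the strategy \uscbv. It
contains \ucbv{} and obeys both usefulness principles as they stand. The format
of the rules comes from~\cite{BKM24}, which follows~\cite{BLM23}. The policy
for shared abstractions is taken from the machine of~\cite{ACS21}.

In \textbf{Section~\ref{sec:types}} we define system $\Ub$ and prove the main
result, Corollary~\ref{cor:main}. The new idea is to separate two uses of an
abstraction. Each \emph{application} needs its own copy, so arrow types add up
as multisets. All \emph{occurrences in the result} are served by one
normalisation, so they are recorded by a mark that adds up idempotently. Tight
derivations then give the exact number of steps of each kind, and the exact
size of the shared result.

In \textbf{Section~\ref{sec:relating}} we show that \uscbv{} finds the strong
\vsc{} normal form whenever there is one. Its number of function applications
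is at most that of the external strategy, and on one family it is $k$ against
$2^k-1$. In \textbf{Section~\ref{sec:invariant}} we bound the other counters,
and the running time, polynomially. The longer proofs are in the appendices.

\section{Preliminary Notions}\label{sec:prelim}

\paragraph{Syntax.}
\textbf{Terms}, \textbf{values} and \textbf{substitution contexts} are given by
\[
t ::= x \mid \lambda x.\,t \mid t\,t \mid t\es{x}{t}
\qquad
v ::= x \mid \lambda x.\,t
\qquad
L ::= \Diamond \mid L\es{x}{t}.
\]
In $t\es{x}{u}$ the variable $x$ is bound in $t$. We work up to
$\alpha$-renaming and keep bound variables distinct from each other and from
free ones. We write $tL$ for $L$ with $t$ in its hole, $\dom(L)$ for the
variables that $L$ binds at its hole, and $t\{x:=u\}$ for capture-avoiding
substitution. The \textbf{size} $|t|$ is the number of constructors of $t$,
variable occurrences included. A term is \textbf{pure} if it has no ESs. We put
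$I:=\lambda w.\,w$ and $\Omega:=(\lambda x.\,x\,x)(\lambda x.\,x\,x)$.

\paragraph{Sorts and Frames.}
There are three \textbf{sorts}: $\sA$ (hereditary abstraction), $\sS$
(structure) and $\sQ$ (not yet known). They are ordered by
$\sQ\sqsubseteq\sA$ and $\sQ\sqsubseteq\sS$. A \textbf{frame} $\Sigma$ is a
finite map from variables to sorts. It is \textbf{proper} if it never takes the
value $\sQ$, and \textbf{ground} if it only takes the value $\sS$. We write
$\Sigma\subseteq\Sigma'$ if $\Sigma'$ extends $\Sigma$, and $\sqsubseteq$ for
the pointwise order. Unless stated otherwise, the free variables of a term
considered under $\Sigma$ belong to $\dom(\Sigma)$. Frames extend to terms by
\[
\Sigma(\lambda x.\,t):=\sA,
\qquad
\Sigma(t\,u):=\begin{cases}\sS&\text{if }\Sigma(t)=\sS,\\
\sQ&\text{otherwise,}\end{cases}
\qquad
\Sigma(t\es{x}{u}):=(\Sigma,x{:}\Sigma(u))(t).
\]
The terms of sort $\sA$ and $\sS$ are the hereditary abstractions and the
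structures of~\cite{BKM24}. We also put $\Sigma^{\Diamond}:=\Sigma$ and
$\Sigma^{L\es{x}{u}}:=(\Sigma,x{:}\Sigma(u))^{L}$.

\begin{remark}\label{rem:sorts}
The following hold by structural induction. The sort $\Sigma(t)$ depends only
on the restriction of $\Sigma$ to $\fv(t)$. Both $\Sigma(t)$ and $\Sigma^L$ are
monotone in $\Sigma$. We have $\Sigma(tL)=\Sigma^L(t)$. A term of sort $\sA$
has the form $vL$.
\end{remark}

\section{Useful Strong Call-by-Value}\label{sec:strategy}

We first describe the intended results, then the reduction rules, and finally
state that the two agree.

\paragraph{Shared Normal Forms.}
For a proper frame $\Sigma$, the set $\NF_\Sigma$ is defined inductively by
\begin{gather*}
\dfrac{}{x\in\NF_\Sigma}
\qquad
\dfrac{t\in\NF_{\Sigma,x:\sS}}{\lambda x.\,t\in\NF_\Sigma}
\qquad
\dfrac{t\in\NF_\Sigma\quad \Sigma(t)=\sS\quad u\in\NF_\Sigma}{t\,u\in\NF_\Sigma}
\\[2mm]
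\dfrac{u\in\NF_\Sigma\qquad t\in\NF_{\Sigma,x:\Sigma(u)}\qquad
       \Sigma(u)=\sS\ \text{ or }\ x\in\fv(t)}{t\es{x}{u}\in\NF_\Sigma}.
\end{gather*}
By induction, members of $\NF_\Sigma$ have sort $\sA$ or $\sS$, so the extended
frames are proper. Membership depends only on the sorts of the free variables.

\paragraph{The Reduction Relation.}
Reduction is indexed by a step kind $\rho$, a proper frame $\Sigma$ and a
\textbf{mode} $\mu\in\{@,\circ,\bullet\}$. Mode $@$ is for applied positions
and $\circ$ for other weak positions. The new mode $\bullet$ is for positions
known to belong to the final result. The \textbf{step kinds} are $\db$, $\lsv$,
$\gc$, and an auxiliary kind $\sub(x,v)$ with $x\notin\fv(v)$. In the last one,
$v$ may have free variables outside $\dom(\Sigma)$.

The congruence rules are collected in a table. A \textbf{layer} from
$(\Sigma,\mu)$ to $(\Sigma',\mu')$ is a decomposition $F\langle r\rangle$ of a
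term, with $r$ an immediate subterm, that matches one of these rows:
\[
\begin{array}{c|l|l|c|l|c}
 & F\langle r\rangle & \text{condition} & \mu & \Sigma' & \mu'\\ \hline
1 & r\,u & & \text{any} & \Sigma & @\\
2 & t\,r & \Sigma(t)=\sS & \text{any} & \Sigma & \circ\\
3 & t\es{x}{r} & & \text{any} & \Sigma & \circ\\
4 & r\es{x}{u} & \Sigma(u)\neq\sQ & \text{any} & \Sigma,x{:}\Sigma(u) & \mu\\ \hline
5 & \lambda x.\,r & & \bullet & \Sigma,x{:}\sS & \bullet\\
6 & r\,u & \Sigma(r)=\sS & \bullet & \Sigma & \bullet\\
7 & t\,r & \Sigma(t)=\sS & \bullet & \Sigma & \bullet\\
8 & t\es{x}{r} & \Sigma(r)=\sS & \bullet & \Sigma & \bullet\\
9 & t\es{x}{r} & \Sigma(r)=\sA,\ t\in\NF_{\Sigma,x:\sA},\ x\in\fv(t)
  & \bullet & \Sigma & \bullet
\end{array}
\]
In rows 4 and 5 we say that $F$ \textbf{binds} $x$. The reduction rules are:
\begin{gather*}
\rl{db}{}{(\lambda x.\,t)L\,u\to_{\db,\Sigma,\mu}t\es{x}{u}L}
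\qquad
\rl{sub}{\Sigma(x)=\sA}{x\to_{\sub(x,v),\Sigma,@}v}
\\[2mm]
\rl{lsv}{t\to_{\sub(x,v),(\Sigma,x:\sA),\mu}t'\qquad\Sigma(vL)=\sA}
        {t\es{x}{vL}\to_{\lsv,\Sigma,\mu}t'\es{x}{v}L}
\qquad
\rl{gc}{\Sigma(vL)=\sA\qquad x\notin\fv(t)}{t\es{x}{vL}\to_{\gc,\Sigma,\bullet}tL}
\\[2mm]
\rl{cong}{F\langle r\rangle\text{ is a layer from }(\Sigma,\mu)\text{ to }(\Sigma',\mu')
          \qquad r\to_{\rho,\Sigma',\mu'}r'}
         {F\langle r\rangle\to_{\rho,\Sigma,\mu}F\langle r'\rangle}
\end{gather*}
In \textsc{cong}, if $\rho=\sub(x,v)$ then $F$ must not bind $x$ or a free
variable of $v$.

The strategy \uscbv{} consists of the steps $t\to_{\rho,\Sigma,\bullet}t'$ with
$\Sigma$ ground and $\rho\in\{\db,\lsv,\gc\}$. The choice of the ground frame
is irrelevant, so we write $t\to_\rho t'$. A term \textbf{terminates} if it has
no infinite \uscbv{} sequence.

Rules \textsc{db}, \textsc{sub}, \textsc{lsv} and layers 1--4 are the rules of
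\ucbv. Every step in mode $\circ$ is also a step in mode $\bullet$, so \uscbv{}
contains \ucbv. The extension adds no new way of copying: only values of sort
$\sA$ are copied, and only to applied positions. Layer 9 evaluates a shared
abstraction in place. It waits until the body is normal, when no more copies
can be requested and the abstraction is known to survive.

\begin{example}\label{ex:run}
Let $v:=\lambda z.\,I\,z$. Then
\begin{align*}
(\lambda x.\,y\,x\,(x\,y))\,v
&\to_\db (y\,x\,(x\,y))\es{x}{v}
 \to_\lsv (y\,x\,(v\,y))\es{x}{v}\\
&\to_\db (y\,x\,((I\,z)\es{z}{y}))\es{x}{v}
 \to_\db (y\,x\,(w\es{w}{z}\es{z}{y}))\es{x}{v}\\
&\to_\db (y\,x\,(w\es{w}{z}\es{z}{y}))\es{x}{\lambda z.\,w\es{w}{z}}.
\end{align*}
The last step uses layers 9 and 5, and the result has size $14$. An unused
abstraction is discarded without being evaluated, as in
$y\es{x}{\lambda z.\,\Omega}\to_\gc y$. A structure is never discarded, so
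$y\es{x}{y\,(\lambda z.\,\Omega)}$ diverges, as it does in the strong \vsc.
\end{example}

\paragraph{Operational Properties.}
The following is proved in Appendix~\ref{app:strategy}.

\begin{theorem}[Characterisation of normal forms]\label{thm:nf}
Let $\Sigma$ be ground. A term $t$ is \uscbv-irreducible if and only if
$t\in\NF_\Sigma$.
\end{theorem}

\begin{remark}
We do not rely on the diamond property stated in~\cite{BKM24}, which fails on
some divergent terms for the weak rules above. The term
$(z\,(x\,z)\,(x\,z))\es{x}{I\es{y}{\Omega}}$ has two different $\lsv$-reducts.
In both, the extruded $\es{y}{\Omega}$ blocks layer 4 forever, so they have no
common reduct. We derive from typing that the order of evaluation affects
neither termination nor the step counts.
\end{remark}

\section{A Quantitative Interpretation}\label{sec:types}

\subsection{Defining System $\Ub$}

\textbf{Arrow types}, \textbf{multi-types} and \textbf{types} are given by
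\[
\alpha ::= T\to T
\qquad
M ::= [\alpha_i]_{i\in J}\ \mid\ [\alpha_i]^{\bullet}_{i\in J}
\qquad
T,U ::= \ts\mid M,
\]
where the brackets denote finite multisets. Multi-types of the second form are
\textbf{marked}. The \textbf{tight types}, ranged over by $\tau$, are $\ts$ and
$\fin$. The \textbf{neutral types} are $\ts$ and $\emp$.

The \textbf{sort} of a type is given by $\widehat{\ts}:=\sS$ and
$\widehat M:=\sA$. Two types of the same sort have a \textbf{sum}. We put
$\ts+\ts:=\ts$. The sum $M+M'$ is the union of the two multisets, and it is
marked if at least one summand is. In particular,
\[
[\alpha]+[\alpha]=[\alpha,\alpha]
\qquad\text{but}\qquad
\fin+\fin=\fin .
\]

An \textbf{environment} $\Gamma$ is a finite map from variables to types. Taking
sorts gives a proper frame $\widehat\Gamma$. Environments with the same frame
are added pointwise, and a comma denotes union with disjoint domains. The
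\textbf{neutral environment} $Z_\Sigma$ is the environment with frame $\Sigma$
whose entries are all neutral. It is the unit of the sum. An environment is
\textbf{ground} if all its entries are $\ts$.

A \textbf{judgement} $\Gamma\vdash^{c}t:T$ requires
$\fv(t)\subseteq\dom(\Gamma)$ and carries a vector of \textbf{counters}
$c=(m,e,g,n)\in\mathbb N^4$. We write $\um,\ue,\ug,\un$ for the unit vectors.
Let $\mathsf{ta}(T)$ be the number of arrows in the multiset $T$, with
$\mathsf{ta}(\ts):=0$. If $T$ is $\ts$ or is marked, put $p(T):=1$ and
$\kappa(T):=\un$. Otherwise put $p(T):=0$ and $\kappa(T):=\ug$. The
\textbf{typing rules} are:
\begin{gather*}
\rl{var}{}{Z_\Sigma,x{:}T\vdash^{\mathsf{ta}(T)\ue+p(T)\un}x:T}
\qquad
\rl{abs}{(\Gamma_i,x{:}T_i\vdash^{c_i}t:U_i)_{i\in J}}
        {Z_\Sigma+\sum_i\Gamma_i\vdash^{\sum_i c_i}\lambda x.\,t:[T_i\to U_i]_{i\in J}}
\\[2mm]
\rl{fin}{(\Gamma_i,x{:}T_i\vdash^{c_i}t:U_i)_{i\in J}
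         \qquad \Delta,x{:}\ts\vdash^{d}t:\tau}
        {\Delta+\sum_i\Gamma_i\vdash^{\sum_i c_i+d+\un}
         \lambda x.\,t:[T_i\to U_i]^\bullet_{i\in J}}
\\[2mm]
\rl{appP}{\Gamma\vdash^{c}t:\ts\qquad\Delta\vdash^{d}u:\tau}
         {\Gamma+\Delta\vdash^{c+d+\un}t\,u:\ts}
\qquad
\rl{appC}{\Gamma\vdash^{c}t:[T\to U]\qquad\Delta\vdash^{d}u:T}
         {\Gamma+\Delta\vdash^{c+d+\um+\kappa(T)}t\,u:U}
\\[2mm]
\rl{es}{\Gamma,x{:}T\vdash^{c}t:U\qquad\Delta\vdash^{d}u:T}
       {\Gamma+\Delta\vdash^{c+d+\kappa(T)}t\es{x}{u}:U}
\end{gather*}
The singleton in \textsc{appC} is unmarked. Premises indexed by $J$ are
\textbf{arrow premises}, and the last premise of \textsc{fin} is the
\textbf{final premise}. A derivation is \textbf{tight} if its conclusion has a
ground environment and a tight type.

The rules other than \textsc{fin} are those of system $\U$ with three changes.
The tight multi-type is $\fin$ in place of $\emp$, there are two more counters,
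and neutral entries replace the optional types of~\cite{BKM24}. The split
between persistent and consuming applications is due to Kesner and
Vial~\cite{KV20}.

An abstraction has one arrow premise for each time it is applied. It has at
most one final premise, however often it occurs in the result. The function
$\kappa$ predicts whether an ES will stay in the result or be collected.

\begin{example}\label{ex:typed}
In Example~\ref{ex:run}, let $\alpha:=\ts\to\ts$. Give type $\fin$ to the first
occurrence of $x$ and $[\alpha]$ to the second. This yields
$y{:}\ts,x{:}[\alpha]^\bullet\vdash^{(1,1,0,6)}y\,x\,(x\,y):\ts$. Use
$y{:}\ts,z{:}\ts\vdash^{(1,0,0,3)}I\,z:\ts$ once as an arrow premise and once
as the final premise. This yields $y{:}\ts\vdash^{(2,0,0,7)}v:[\alpha]^\bullet$.
Rules \textsc{abs} and \textsc{appC} complete a tight derivation with counters
$(4,1,0,14)$, in agreement with the reduction sequence.
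\end{example}

\subsection{Soundness and Completeness of System $\Ub$}

The two propositions below are proved in Appendix~\ref{app:types}. The first
says that, for a normal form, a tight type determines both the environment and
the counters. Let $\Gamma_{\Sigma,t}$ be the environment with frame $\Sigma$
that gives $\fin$ to the free variables of $t$ of sort $\sA$ and is neutral
elsewhere.

\begin{proposition}[Typing of Normal Forms]\label{prop:nftyped}
Let $t\in\NF_\Sigma$, and let $\tau$ be the tight type of sort $\Sigma(t)$.
\begin{enumerate}
\item $\Gamma_{\Sigma,t}\vdash^{|t|\un}t:\tau$ is derivable.
\item If $\Gamma\vdash^c t:\tau'$ with $\widehat\Gamma=\Sigma$ and $\tau'$
      tight, then $\Gamma=\Gamma_{\Sigma,t}$ and $c=|t|\un$.
\end{enumerate}
\end{proposition}

Item 2 connects the mark to layer 9. Once the body of an ES is normal, the
shared abstraction must have type exactly $\fin$. Its own body is then typed
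once, so a step inside it is counted once.

We say that $(\Gamma,T)$ \textbf{fits} $(\Sigma,\mu)$ when the following hold:
\begin{itemize}
\item $\Sigma\subseteq\widehat\Gamma$;
\item if $\mu=@$, then $T$ is $\ts$ or an unmarked singleton $[\alpha]$;
\item if $\mu=\bullet$, then $T$ is tight.
\end{itemize}
Put $\mathbf u_\db:=\um$, $\mathbf u_\lsv:=\ue$ and $\mathbf u_\gc:=\ug$.

\begin{proposition}[Subject Reduction and Expansion]\label{prop:sr}
Let $t\to_{\rho,\Sigma,\mu}t'$ with $\rho\in\{\db,\lsv,\gc\}$, and let
$(\Gamma,T)$ fit $(\Sigma,\mu)$. Then $\Gamma\vdash^{c}t:T$ if and only if
$c=c'+\mathbf u_\rho$ for some $c'\in\mathbb N^4$ such that
$\Gamma\vdash^{c'}t':T$.
\end{proposition}

\begin{theorem}[Quantitative Soundness]\label{thm:sound}
Suppose that $t$ has a tight derivation with counters $(m,e,g,n)$. Then $t$
terminates. Every \uscbv{} sequence from $t$ to an irreducible term $u$ has
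exactly $m$ $\db$-steps, $e$ $\lsv$-steps and $g$ $\gc$-steps, and $|u|=n$.
\end{theorem}

\begin{proof}
Let the conclusion be $\Gamma\vdash t:\tau$. Then $\widehat\Gamma$ is ground
and $(\Gamma,\tau)$ fits $(\widehat\Gamma,\bullet)$. By
Proposition~\ref{prop:sr}, each step preserves $\Gamma$ and $\tau$ and
subtracts its unit vector from the counters. Hence no sequence is infinite. By
Theorem~\ref{thm:nf} and Proposition~\ref{prop:nftyped}(2), the counters
reached at an irreducible $u$ are $(0,0,0,|u|)$.
\end{proof}

\begin{theorem}[Quantitative Completeness]\label{thm:complete}
Suppose that $t$ reduces in \uscbv{} to an irreducible term $u$ by $m$
$\db$-steps, $e$ $\lsv$-steps and $g$ $\gc$-steps. Then $t$ has a tight
derivation with counters $(m,e,g,|u|)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the ground frame on $\fv(t)$. Steps create no free variables,
so $\Sigma$ serves for the whole sequence. By Theorem~\ref{thm:nf} and
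Proposition~\ref{prop:nftyped}(1), $Z_\Sigma\vdash^{|u|\un}u:\tau$ for a tight
$\tau$. Apply Proposition~\ref{prop:sr} backwards along the sequence.
\end{proof}

The two theorems together give the main result.

\begin{corollary}[Quantitative Characterisation of Strong Evaluation]
\label{cor:main}
For every term $t$ and all $m,e,g,n\in\mathbb N$, the following are equivalent:
\begin{enumerate}
\item $t$ has a tight derivation in system $\Ub$ with counters $(m,e,g,n)$;
\item some \uscbv{} sequence from $t$ consists of $m$ $\db$-steps, $e$
      $\lsv$-steps and $g$ $\gc$-steps, and ends in a normal form of size $n$;
\item every maximal \uscbv{} sequence from $t$ does so.
\end{enumerate}
\end{corollary}

We call $(m,e,g,n)$ \textbf{the counters of} the terminating term $t$.

\section{Relating Useful and Standard Strong Call-by-Value}\label{sec:relating}

\paragraph{The Strong Value Substitution Calculus.}
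We use the presentation of the \vsc{} in~\cite{ACS21,AGL23}, where only
abstractions are substituted. Its two rules are closed under all contexts:
\[
(\lambda x.\,t)L\,u\mapsto_\db t\es{x}{u}L
\qquad\qquad
t\es{x}{(\lambda y.\,u)L}\mapsto_\sv t\{x:=\lambda y.\,u\}L .
\]
A step is \textbf{open} if it does not take place under an abstraction. It is
\textbf{external} if it is an open step placed in a context $X$, where
\begin{gather*}
h ::= x\mid h\,t\mid h\es{x}{h}
\qquad
H ::= h\,X\mid H\,t\mid H\es{x}{h}\mid h\es{x}{H}\\
X ::= \Diamond\mid\lambda x.\,X\mid t\es{x}{H}\mid X\es{x}{h}\mid H .
\end{gather*}
The terms $h$ and the contexts $H$ are called rigid in those papers. We use two
published facts, and only in this section.
\begin{itemize}
\item[(F1)] The \vsc{} is confluent~\cite{AP12,AGL23}.
\item[(F2)] If $t$ has a \vsc{} normal form, then it has no infinite external
sequence, and all external sequences from $t$ to that normal form have the same
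number of $\db$-steps. This combines the normalisation theorem of~\cite{AGL23}
with the diamond property of external reduction~\cite{ACS21}.
\end{itemize}
We write $\ext(t)$ for the number of $\db$-steps in (F2).

\paragraph{Relating Termination and Normal Forms.}
As in~\cite{Kes16,BKM26b}, types provide the bridge between the two calculi.

\begin{theorem}[Normalisation]\label{thm:norm}
A term $t$ terminates in \uscbv{} if and only if it has a \vsc{} normal form.
In that case, every \uscbv{} normal form of $t$ reduces to the \vsc{} normal
form of $t$ by $\sv$-steps alone, and the first counter of $t$ satisfies
$m\le\ext(t)$.
\end{theorem}

The proof is in Appendix~\ref{app:relating}. Its main step undoes an
$\sv$-step inside a typing derivation. The derivations of the copies of an
abstraction are merged, and all their final premises but one are thrown away.
This is why $m$ can be smaller than $\ext(t)$. A variant of a family
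from~\cite{ACS21} shows how much smaller.

\begin{proposition}[Exponential Separation]\label{prop:gap}
Let $t_0:=y$ and $t_{k+1}:=(\lambda x.\,y\,x\,x)(\lambda z.\,t_k)$. Then $t_k$
has counters $(k,0,0,7k+1)$, whereas $\ext(t_k)=2^k-1$.
\end{proposition}

\begin{proof}
We have $y{:}\ts\vdash^{\un}t_0:\ts$. Since $\fin+\fin=\fin$, we also have
$y{:}\ts\vdash^{5\un}\lambda x.\,y\,x\,x:[\fin\to\ts]$. Given
$y{:}\ts\vdash^c t_k:\ts$, add the entry $z{:}\ts$ (Lemma~\ref{lem:neutral})
and apply \textsc{fin} and \textsc{appC}. The result is
$y{:}\ts\vdash^{c+\um+7\un}t_{k+1}:\ts$.

In the \vsc, one $\db$-step and one $\sv$-step take $t_{k+1}$ to
$y\,(\lambda z.\,t_k)\,(\lambda z.\,t_k)$. Both copies of $t_k$ are then
evaluated externally, so $\ext(t_{k+1})=1+2\,\ext(t_k)$.
\end{proof}

\section{\uscbv{} is Invariant}\label{sec:invariant}

The first counter controls the other three, and also the cost of running the
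strategy. The proof is in Appendix~\ref{app:invariant}.

\begin{theorem}[Polynomial Overhead]\label{thm:poly}
Let $t$ be a pure terminating term with counters $(m,e,g,n)$. Then
\[
e\le\frac{m(m-1)}2,\qquad g\le m,\qquad n\le(m+1)\,|t| .
\]
Moreover, a Turing machine computes a \uscbv{} normal form of $t$ in time
polynomial in $|t|$ and $m$.
\end{theorem}

Thus \uscbv{} is time-invariant in the sense used for \ucbv{} in~\cite{BKM24}.
By Theorem~\ref{thm:norm}, it also implements the external strategy with
polynomial overhead. The quadratic bound on $e$ comes from chains of variables
bound to variables, as in the weak case~\cite{AS15}. The machine
of~\cite{ACS21} avoids such chains and has linear overhead, and
Theorem~\ref{thm:poly} does not improve on that bound.

\section{Conclusions}

The inductive specification of useful CBV and its exact interpretation by types
both extend to strong evaluation. The syntax needs one more mode and a garbage
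collection rule. The types need one idempotent mark. The resulting system
measures a normalising strategy whose cost can be exponentially below that of
the strong CBV strategy previously measured by types.

We have not treated useful call-by-need or call-by-push-value, which are also
raised in~\cite{BKM24}. Another open question is whether a variant of $\Ub$
counts exactly the steps of a strategy that removes chains of variables.

\appendix

\section{Proofs of Section~\ref{sec:strategy}}\label{app:strategy}

\begin{lemma}[Preservation of sorts]\label{lem:sortpres}
Let $t\to_{\rho,\Sigma,\mu}t'$.
\begin{enumerate}
\item If $\rho=\sub(x,v)$, then $\Sigma(x)=\sA$, and $t'$ is $t$ with one free
occurrence of $x$ replaced by $v$ without capture. Moreover,
$\Sigma^+(t')=\Sigma(t)$ whenever $\Sigma\subseteq\Sigma^+$ and
$\Sigma^+(v)=\sA$.
\item Otherwise $\Sigma(t)\sqsubseteq\Sigma(t')$.
\end{enumerate}
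\end{lemma}

\begin{proof}
Both items are by induction on the step. For \textsc{cong}, the sort of
$F\langle q\rangle$ is a monotone function of the sort of $q$, by
Remark~\ref{rem:sorts}. For \textsc{sub}, both sides have sort $\sA$. For
\textsc{db}, the left side has sort $\sQ$. For \textsc{gc}, both
$b\es{x}{vL}$ and $bL$ have sort $\Sigma(b)$. For \textsc{lsv}, item 1 gives
\[
\Sigma(b'\es{x}{v}L)=(\Sigma^L,x{:}\sA)(b')=(\Sigma,x{:}\sA)(b)
=\Sigma(b\es{x}{vL}).\qedhere
\]
\end{proof}

We prove progress in a stronger form than Theorem~\ref{thm:nf} needs, for later
use in Appendix~\ref{app:invariant}. The \textbf{settled} terms under a proper
frame $\Sigma$ are:
\begin{itemize}
\item the values;
\item the applications of sort $\sS$;
\item the terms $t\es{x}{u}$ with $u$ settled under $\Sigma$ and $t$ settled
      under $\Sigma,x{:}\Sigma(u)$.
\end{itemize}
By induction, settled terms have sort $\sA$ or $\sS$.

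A \textbf{path} from $(t,\Sigma,\mu)$ is a possibly empty sequence of nested
layers leading to a subterm of $t$, together with its frame and mode. It is
\textbf{clean} if the argument $u$ is settled in each use of layer 4. A
\textbf{target} is a $\db$-redex in any mode, a left side of \textsc{gc} in mode
$\bullet$, or a variable of sort $\sA$ in mode $@$.

\begin{lemma}[Progress]\label{lem:progress}
Let $\Sigma$ be proper.
\begin{enumerate}
\item If $t$ is settled and $\Sigma(t)=\sA$, then $t=(\lambda x.\,b)L$, or a
      clean path leads from $(t,\Sigma,@)$ to a target.
\item If $t$ is not settled, then for every $\mu$ a clean path leads from
      $(t,\Sigma,\mu)$ to a target.
\item If $t\notin\NF_\Sigma$, then a clean path leads from
      $(t,\Sigma,\bullet)$ to a target.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $t=vL$ with $\Sigma^L(v)=\sA$, and all arguments in $L$ are
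settled. If $v$ is a variable, descend through $L$ by layer 4.

(2) By induction on $t$, which is not a value.
\begin{itemize}
\item Let $t=r\,u$, so that $\Sigma(r)\ne\sS$. If $r$ is not settled, use layer
1 and the induction hypothesis. Otherwise $\Sigma(r)=\sA$. By item 1, either
$t$ is a $\db$-redex, or layer 1 leads to a target.
\item Let $t=r\es{x}{u}$. If $u$ is not settled, use layer 3 and the induction
hypothesis. Otherwise $r$ is not settled, and we use layer 4, which is clean,
and the induction hypothesis.
\end{itemize}

(3) By induction on $t$, which is not a variable. By item 2 we may assume that
$t$ is settled.
\begin{itemize}
\item If $t=\lambda x.\,r$, then $r$ is not normal, and we use layer 5.
\item If $t=r\,u$, then $\Sigma(r)=\sS$. So $r$ or $u$ is not normal, and we
use layer 6 or 7.
\item If $t=r\es{x}{u}$, then $u$ is settled. If
$r\notin\NF_{\Sigma,x:\Sigma(u)}$, use layer 4. Suppose instead that $r$ is
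normal. If $\Sigma(u)=\sA$ and $x\notin\fv(r)$, then $t$ is a target. In the
remaining case $u\notin\NF_\Sigma$, and layer 8 or 9 applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Suppose $t\notin\NF_\Sigma$, and take a path to a target by
Lemma~\ref{lem:progress}(3). If the target is a $\db$-redex or a left side of
\textsc{gc}, then \textsc{cong} gives a step of $t$. Suppose that it is a
variable $x$ of sort $\sA$. The ground frame and layer 5 only assign the sort
$\sS$. So $x$ is bound on the path by a use of layer 4 whose argument has sort
$\sA$, and hence has the form $vL$. The part of the path below this layer gives
a $\sub(x,v)$-step. Rule \textsc{lsv} and the part above give an $\lsv$-step
of~$t$.

For the converse, we prove the following for every proper $\Sigma$: if
$t\in\NF_\Sigma$, and $\mu\neq@$ or $\Sigma(t)=\sS$, then $t$ has no step of
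any kind at $(\Sigma,\mu)$. We use induction on $t$.
\begin{itemize}
\item For a variable, the hypothesis excludes \textsc{sub}.
\item For an abstraction, the induction hypothesis excludes a step through
layer 5.
\item For $r\,u$ we have $\Sigma(r)=\sS$. This excludes \textsc{db}, and lets
the induction hypothesis exclude a step through layer 1. It excludes layers 2,
6 and 7 directly.
\item For $r\es{x}{u}$, the definition of $\NF_\Sigma$ excludes \textsc{gc}.
The body $r$ has the same sort as $t$, so the induction hypothesis for $r$
excludes \textsc{lsv} and layer 4. The induction hypothesis for $u$ excludes
layers 3, 8 and 9.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Section~\ref{sec:types}}\label{app:types}

\subsection{General Lemmas}

\begin{lemma}[Neutral entries]\label{lem:neutral}
Let $x\notin\fv(t)$. Then $\Gamma,x{:}U\vdash^c t:T$ if and only if $U$ is
neutral and $\Gamma\vdash^c t:T$.
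\end{lemma}

\begin{proof}
By induction on derivations, in both directions. At each leaf, the entry of $x$
is an arbitrary neutral type. The sum of a neutral type with itself is that
type.
\end{proof}

\begin{lemma}[Types respect sorts]\label{lem:typesort}
If $\Gamma\vdash t:T$, then $\widehat\Gamma(t)\sqsubseteq\widehat T$.
\end{lemma}

\begin{proof}
By induction on the derivation. Values are immediate. If $t=r\,u$ has sort
$\sS$, then so has $r$. By induction $r$ has type $\ts$, so the rule is
\textsc{appP} and $T=\ts$. If $t=r\es{x}{u}$ and $u$ has type $U$, then
monotonicity and the two induction hypotheses give
$\widehat\Gamma(t)\sqsubseteq(\widehat\Gamma,x{:}\widehat U)(r)
\sqsubseteq\widehat T$.
\end{proof}

\begin{lemma}[Splitting and merging]\label{lem:split}
$\Gamma\vdash^{c}v:M+[\alpha]$ holds if and only if
$\Gamma_1\vdash^{c_1}v:M$ and $\Gamma_2\vdash^{c_2}v:[\alpha]$ for some
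$\Gamma_1+\Gamma_2=\Gamma$ and $c_1+c_2=c$.
\end{lemma}

\begin{proof}
For a variable, note that $\mathsf{ta}$ is additive, $p([\alpha])=0$ and
$p(M+[\alpha])=p(M)$. For an abstraction, remove or insert one arrow premise
for $\alpha$. The final premise, if there is one, stays with $M$.
\end{proof}

As in~\cite{BKM24}, we type substitution contexts with an auxiliary judgement:
\[
\dfrac{}{Z_\Sigma\Vdash^{0}\Diamond\rhd\emptyset}
\qquad
\dfrac{\Gamma,x{:}T_1\Vdash^{c}L\rhd\Delta\qquad\Gamma'\vdash^{d}u:T_1+T_2}
      {\Gamma+\Gamma'\Vdash^{c+d+\kappa(T_1+T_2)}L\es{x}{u}\rhd\Delta,x{:}T_2}.
\]

\begin{lemma}[Substitution contexts]\label{lem:lists}\leavevmode
\begin{enumerate}
\item $\Gamma\vdash^c tL:T$ holds if and only if
$\Gamma_1,\Delta\vdash^{c_1}t:T$ and $\Gamma_2\Vdash^{c_2}L\rhd\Delta$ for some
$\Delta$, $\Gamma_1+\Gamma_2=\Gamma$ and $c_1+c_2=c$.
\item If $\Gamma\Vdash L\rhd\Delta$, then
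$\widehat\Gamma^{L}\sqsubseteq(\widehat\Gamma,\widehat\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $L$. The case $L=\Diamond$ is immediate, so let
$L=L_0\es{x}{u}$.

(1) A derivation of $tL$ ends in \textsc{es}, with premises
$\Gamma_0,x{:}U\vdash tL_0:T$ and $\Gamma'\vdash u:U$. By induction, the first
premise is equivalent to a pair $\Gamma_1,x{:}T_2,\Delta_0\vdash t:T$ and
$\Gamma_3,x{:}T_1\Vdash L_0\rhd\Delta_0$, with $\Gamma_1+\Gamma_3=\Gamma_0$ and
$T_1+T_2=U$. The second member of the pair and the judgement for $u$ are
exactly the premises of $\Gamma_3+\Gamma'\Vdash L\rhd\Delta_0,x{:}T_2$. Both
rules add $\kappa(U)$.

(2) With the same names, Lemma~\ref{lem:typesort} gives
$\widehat\Gamma(u)\sqsubseteq\widehat T_1=\widehat T_2$. Monotonicity and
induction then give
$\widehat\Gamma^L\sqsubseteq(\widehat\Gamma,x{:}\widehat T_1)^{L_0}
\sqsubseteq(\widehat\Gamma,x{:}\widehat T_2,\widehat\Delta_0)$.
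\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nftyped}]
Both items are by induction on $t\in\NF_\Sigma$. Since $\fin+\fin=\fin$, adding
environments of the form $\Gamma_{\Sigma,r}$ corresponds to taking the union of
sets of free variables. So in each case it suffices to check two things: the
last rule types each immediate subterm once, with a tight type, and the rule
itself contributes $\un$.
\begin{itemize}
\item Let $t=x$. The axiom with a tight type has environment
$\Gamma_{\Sigma,x}$ and counters $\un$.
\item Let $t=\lambda x.\,r$. The only possible tight type is $\fin$. It is
derived exactly by \textsc{fin} with no arrow premises.
\item Let $t=r\,u$. Since $\Sigma(r)=\sS$, item 1 follows by \textsc{appP}. For
item 2, Lemma~\ref{lem:typesort} shows that $r$ has type $\ts$, so the last
rule must be \textsc{appP}.
\item Let $t=r\es{x}{u}$ and $\Sigma':=\Sigma,x{:}\Sigma(u)$. We have
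$\Sigma(u)=\sS$ or $x\in\fv(r)$. Hence $U:=\Gamma_{\Sigma',r}(x)$ is the tight
type of sort $\Sigma(u)$, and $\kappa(U)=\un$. Item 1 follows by \textsc{es}.
For item 2, Lemma~\ref{lem:typesort} applied to $u$ shows that the premise for
$r$ has frame $\Sigma'$. That premise has a tight type, so by induction its
environment is $\Gamma_{\Sigma',r}$. Therefore $u$ has the tight type $U$, and
the induction hypothesis applies to $u$ as well.\qedhere
\end{itemize}
\end{proof}

\subsection{Subject Reduction and Expansion}

The next lemma handles all congruence rules, in both directions.

\begin{lemma}[Layers]\label{lem:layers}
Let $F\langle r\rangle$ be a layer from $(\Sigma,\mu)$ to $(\Sigma',\mu')$.
Consider a derivation of $\Gamma\vdash F\langle q\rangle:T$, where $(\Gamma,T)$
fits $(\Sigma,\mu)$. For layers 6, 8 and 9, assume also that
$\widehat\Gamma(q)=\Sigma(r)$. Then exactly one premise of the last rule types
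the subterm $q$. The environment and the type of that premise fit
$(\Sigma',\mu')$.
\end{lemma}

\begin{proof}
We go through the rows.
\begin{itemize}
\item Layer 1. The rule is \textsc{appP} or \textsc{appC}, so $q$ has type
$\ts$ or $[\alpha]$.
\item Layers 2 and 3. Mode $\circ$ puts no condition on the type.
\item Layer 4. The rule is \textsc{es}, and $q$ has type $T$. The entry of $x$
has sort $\Sigma(u)$ by Lemma~\ref{lem:typesort}.
\item Layer 5. Since $T$ is tight, $T=\fin$. The rule is \textsc{fin} with no
arrow premises, and its final premise has $x{:}\ts$ and a tight type.
\item Layers 6 and 8. By Lemma~\ref{lem:typesort}, $q$ has type $\ts$.
\item Layer 7. By Lemma~\ref{lem:typesort}, the rule is \textsc{appP}, so $q$
has a tight type.
\item Layer 9. The rule is \textsc{es}. By Lemma~\ref{lem:typesort}, the type
$U$ of $q$ is a multi-type. The other premise is $\Gamma_1,x{:}U\vdash t:T$,
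where $T$ is tight, $t$ is normal under the frame of that premise, and
$x\in\fv(t)$. Proposition~\ref{prop:nftyped}(2) gives $U=\fin$.\qedhere
\end{itemize}
\end{proof}

Call this the \textbf{principal premise}. It may be replaced by any judgement
with the same type, the same frame, and the same entry for the variable bound
by $F$, if there is one. The result is again an instance of the rule. The
contributions of the rule and of its other premises to the environment and
counters of the conclusion are unchanged.

For a fixed frame, let $\langle x{:}\alpha\rangle$ be the environment that maps
$x$ to $[\alpha]$ and is neutral elsewhere.

\begin{lemma}[Linear substitution and anti-substitution]\label{lem:subst}
Let $t\to_{\sub(x,v),\Sigma,\mu}t'$. Suppose that $(\Gamma,T)$ fits
$(\Sigma,\mu)$ and that $\widehat\Gamma(v)=\sA$.
\begin{enumerate}
\item If $\Gamma\vdash^c t:T$, then there are $\alpha,\Gamma_0,c_0$ with
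$\Gamma=\Gamma_0+\langle x{:}\alpha\rangle$ and $c=c_0+\ue$, such that
$\Gamma_0+\Theta\vdash^{c_0+d}t':T$ whenever $\Theta\vdash^d v:[\alpha]$ and
$\widehat\Theta=\widehat\Gamma$.
\item If $\Gamma\vdash^c t':T$, then there are $\alpha,\Gamma_0,\Theta,c_0,d$
with $\Gamma=\Gamma_0+\Theta$ and $c=c_0+d$, such that
$\Theta\vdash^d v:[\alpha]$ and
$\Gamma_0+\langle x{:}\alpha\rangle\vdash^{c_0+\ue}t:T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the step.

For \textsc{sub}, we have $t=x$, $t'=v$ and $\mu=@$. Both terms have sort
$\sA$, so $T=[\alpha]$ by Lemma~\ref{lem:typesort}. The only derivation of
$x:[\alpha]$ with this frame has environment $\langle x{:}\alpha\rangle$ and
counters $\ue$. Take $\Gamma_0$ neutral and $c_0=0$.

For \textsc{cong}, let $t=F\langle r\rangle$ and $t'=F\langle r'\rangle$.
Lemma~\ref{lem:layers} applies with $q=r$. It also applies with $q=r'$, by
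Lemma~\ref{lem:sortpres}(1). Apply the induction hypothesis to the principal
premise, and replace that premise by the judgement obtained. If $F$ binds $y$,
then $y\ne x$ and $y\notin\fv(v)$. By Lemma~\ref{lem:neutral}, the entry of $y$
in a judgement for $v$ is neutral and can be added or removed freely. So the
entry of $y$ in the principal premise does not change, and the replacement is
allowed. The remaining contributions of the rule are added to $\Gamma_0$
and~$c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sr}]
By induction on the step.

\emph{Rule} \textsc{db}: $t=(\lambda x.\,b)L\,u$ and $t'=b\es{x}{u}L$. By
Lemma~\ref{lem:typesort}, a derivation of $t$ ends in \textsc{appC}. By
Lemma~\ref{lem:lists}, it amounts to derivations of
\[
\Gamma_1,\Delta,x{:}U\vdash^{c_1}b:T,
\qquad \Gamma_2\Vdash^{c_2}L\rhd\Delta,
\qquad \Gamma_3\vdash^{c_3}u:U,
\]
with $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$. Its counters are
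$c_1+c_2+c_3+\kappa(U)+\um$. No variable of $\dom(L)$ is free in $u$. So, by
Lemmas~\ref{lem:lists} and~\ref{lem:neutral}, a derivation of $t'$ amounts to
the same data. Its counters are $c_1+c_2+c_3+\kappa(U)$.

\emph{Rule} \textsc{gc}: $t=b\es{x}{vL}$ and $t'=bL$. In a derivation of $t$,
the type of $vL$ is neutral by Lemma~\ref{lem:neutral} and is a multi-type by
Lemma~\ref{lem:typesort}. So it is $\emp$. A derivation of $v:\emp$ has a
neutral environment and zero counters. Conversely, one exists in every frame
where $v$ has sort $\sA$, and Lemma~\ref{lem:lists}(2) guarantees this sort.
Hence a derivation of $t$ amounts to derivations of $\Gamma_1\vdash^{c_1}b:T$
and $\Gamma_2\Vdash^{c_2}L\rhd\Delta$, with $\Delta$ neutral and
$\Gamma=\Gamma_1+\Gamma_2$. Its counters are $c_1+c_2+\ug$. No variable of
$\dom(L)$ is free in $b$, so a derivation of $t'$ amounts to the same data,
with counters $c_1+c_2$.

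\emph{Rule} \textsc{lsv}: $t=b\es{x}{vL}$ and $t'=b'\es{x}{v}L$, where
$b\to_{\sub(x,v),(\Sigma,x:\sA),\mu}b'$. By Lemma~\ref{lem:lists}(2), $v$ has
sort $\sA$ in each frame $(\widehat\Gamma,\widehat\Delta)$ below. In
particular, its types are multi-types.

A derivation of $t$ amounts to derivations of
\[
\Gamma_1,x{:}M\vdash^{c_1}b:T,
\qquad \Gamma_2\Vdash^{c_2}L\rhd\Delta,
\qquad \Gamma_3,\Delta\vdash^{c_3}v:M,
\tag{$*$}
\]
with $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$ and $c=c_1+c_2+c_3+\kappa(M)$. Add
neutral entries with frame $\widehat\Delta$ to the first judgement, and apply
Lemma~\ref{lem:subst}(1). This gives $M=M_0+[\alpha]$ and $c_1=c_0+\ue$. By
Lemma~\ref{lem:split}, the third judgement splits into
$\Gamma_3',\Delta'\vdash^{d}v:[\alpha]$ and
$\Gamma_3'',\Delta''\vdash^{c_3-d}v:M_0$. Using the former in
Lemma~\ref{lem:subst}(1), we obtain
\[
(\Gamma_1+\Gamma_3'),\Delta',x{:}M_0\vdash^{c_0+d}b':T.
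\]
Rule \textsc{es} and Lemma~\ref{lem:lists} now give $\Gamma\vdash t':T$ with
counters $c_0+c_2+c_3+\kappa(M_0)$. This is $c-\ue$, because
$\kappa(M_0)=\kappa(M)$.

Conversely, a derivation of $t'$ amounts to derivations of
\[
\Theta_1,x{:}M_0\vdash^{d_1}b':T,
\qquad \Gamma_2\Vdash^{c_2}L\rhd\Delta,
\qquad \Theta_2\vdash^{d_2}v:M_0,
\]
with $\Theta_1+\Theta_2=(\Gamma_4,\Delta)$, $\Gamma=\Gamma_4+\Gamma_2$ and
$c'=d_1+d_2+c_2+\kappa(M_0)$. Apply Lemma~\ref{lem:subst}(2) to the first
judgement, recalling that $x\notin\fv(v)$. We get $\Theta_1=\Theta_0+\Theta$
and $d_1=c_0+d$, with
\[
\Theta\vdash^d v:[\alpha]
\qquad\text{and}\qquad
\Theta_0,x{:}M\vdash^{c_0+\ue}b:T,
\qquad\text{where } M:=M_0+[\alpha].
\]
No variable of $\dom(L)$ is free in $b$. So $\Theta_0$ is neutral on $\dom(L)$,
and those entries can be removed. It follows that $\Theta+\Theta_2$ agrees with
$\Delta$ on $\dom(L)$. Lemma~\ref{lem:split} gives
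$\Theta+\Theta_2\vdash^{d+d_2}v:M$. These are data of the form $(*)$, with
total environment $\Gamma$ and total counters $c'+\ue$.

\emph{Rule} \textsc{cong}: $t=F\langle r\rangle$ and $t'=F\langle r'\rangle$.
Lemma~\ref{lem:layers} applies with $q=r$. It also applies with $q=r'$, by
Lemma~\ref{lem:sortpres}(2). In either direction, replace the principal premise
by the judgement that the induction hypothesis provides.
\end{proof}

\section{Proofs of Section~\ref{sec:relating}}\label{app:relating}

\subsection{From \uscbv{} to the \vsc}

A simultaneous substitution $\sigma$ is \textbf{adapted} to a frame $\Sigma$ if
its domain is the set of variables of sort $\sA$ and it maps them to
abstractions. We write $=_{\vsc}$ for convertibility in the \vsc.

\begin{lemma}\label{lem:unfoldL}
Let $\sigma$ be adapted to $\Sigma$. For every $L$ there are a substitution
context $L'$ and a substitution $\sigma'\supseteq\sigma$ adapted to $\Sigma^L$
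such that $(rL)\sigma\to_\sv^*(r\sigma')L'$ for every $r$ with
$\fv(r)\subseteq\dom(\Sigma^L)$.
\end{lemma}

\begin{proof}
By induction on the size of $L$, counting the terms in it. The empty case is
trivial, so let $L=L_0\es{y}{u}$. If $\Sigma(u)\ne\sA$, then $\sigma$ is adapted
to $\Sigma,y{:}\Sigma(u)$. Apply the induction hypothesis to $L_0$ and put
$L':=L_0'\es{y}{u\sigma}$.

Otherwise $u=vL_1$ with $\Sigma^{L_1}(v)=\sA$. By induction,
$u\sigma\to_\sv^* wL_1'$, where $w:=v\sigma_1$ is an abstraction. One more
$\sv$-step gives
$(rL)\sigma\to_\sv^*\bigl((rL_0)(\sigma\cup\{y\mapsto w\})\bigr)L_1'$. Apply
the induction hypothesis to $L_0$, and let $L'$ be $L_0'$ followed by $L_1'$.
\end{proof}

\begin{lemma}\label{lem:conv}
If $t\to_{\rho,\Sigma,\mu}t'$ with $\rho\in\{\db,\lsv,\gc\}$, then
$t\sigma=_{\vsc}t'\sigma$ for every $\sigma$ adapted to $\Sigma$.
\end{lemma}

\begin{proof}
By induction on the step. Rule \textsc{db} is a rule of the \vsc.

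For \textsc{lsv} and \textsc{gc}, let $t=b\es{x}{vL}$, and take $L',\sigma'$
from Lemma~\ref{lem:unfoldL}. Then $v\sigma'$ is an abstraction and
$b\sigma=b\sigma'$, so
\[
t\sigma\to_\sv^*(b\sigma)\es{x}{(v\sigma')L'}\to_\sv(b\{x:=v\}\sigma')L'.
\]
For \textsc{gc}, $t'\sigma=(bL)\sigma$ reduces to the same term, since
$x\notin\fv(b)$. For \textsc{lsv}, $t'\sigma=(b'\es{x}{v}L)\sigma$ reduces to
$(b'\{x:=v\}\sigma')L'$. This is again the same term, because
$b'\{x:=v\}=b\{x:=v\}$ by Lemma~\ref{lem:sortpres}(1).

For layer 4, apply Lemma~\ref{lem:unfoldL} with $L=\Diamond\es{x}{u}$ to both
sides, and use the induction hypothesis with $\sigma'$. For the other layers,
$\sigma$ is adapted to $\Sigma'$, and the induction hypothesis applies
directly.
\end{proof}

Following~\cite{ACS21,AGL23}, \textbf{inert terms} and \textbf{fireballs} are
given by
\[
i ::= x\mid i\,f\mid i\es{x}{i}
\qquad\qquad
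f ::= i\mid\lambda x.\,t\mid f\es{x}{i}.
\]
Their \textbf{strong} versions are obtained by replacing the production
$\lambda x.\,t$ with $\lambda x.\,f$. We use three immediate properties. Inert
terms belong to the grammar $h$ and have sort $\sS$ under ground frames. A
fireball that is not inert has the form $(\lambda x.\,t)L$, with inert
arguments in $L$. Strong fireballs contain no \vsc{} redex.

\begin{lemma}\label{lem:unfoldNF}
Let $t\in\NF_\Sigma$. Let $\sigma$ be adapted to $\Sigma$, with strong
fireballs as values. Then $t\sigma$ reduces by $\sv$-steps to a strong
fireball, which is inert if and only if $\Sigma(t)=\sS$.
\end{lemma}

\begin{proof}
By induction on $t\in\NF_\Sigma$. Variables are immediate. For abstractions,
applications, and ESs with an argument of sort $\sS$, reduce the immediate
subterms by induction and read off the grammar.

Let $t=r\es{x}{u}$ with $\Sigma(u)=\sA$. By induction $u\sigma\to_\sv^* wL$,
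where the abstraction $w$ is a strong fireball and the arguments in $L$ are
strong inert terms. Then $t\sigma\to_\sv^*(r(\sigma\cup\{x\mapsto w\}))L$. Apply
the induction hypothesis to $r$. Appending $L$ preserves strong fireballs and
does not affect inertness.
\end{proof}

\subsection{From the \vsc{} to \uscbv}

The \textbf{weight} of a derivation is its first counter.

\begin{lemma}[Anti-substitution with sharing]\label{lem:share}
Let $w$ be an abstraction, and let $\Theta$ give type $\ts$ to every variable
of $\fv(w)$. Let $x\notin\dom(\Theta)$, and suppose that
$\Theta\vdash t\{x:=w\}:T$ has a derivation of weight $m$. Then, for some $M$,
the judgements $\Theta,x{:}M\vdash t:T$ and $Z_{\widehat\Theta}\vdash w:M$ have
derivations whose weights add up to at most $m$.
\end{lemma}

\begin{proof}
By induction on $t$. If $t=x$, then $T$ is a multi-type. The entries of
$\Theta$ on $\fv(w)$ are $\ts$, and the others are neutral by
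Lemma~\ref{lem:neutral}. So $\Theta=Z_{\widehat\Theta}$, and we take $M:=T$. If
$t$ is another variable, take $M:=\emp$.

Otherwise, apply the induction hypothesis to each premise of the last rule.
This is possible because the frames of the premises extend $\widehat\Theta$. We
obtain multi-types $M_j$ and, after removing a neutral entry where needed,
derivations of $Z_{\widehat\Theta}\vdash w:M_j$. Let $M$ be the sum of the
$M_j$, or $\emp$ if there are none. The same last rule derives
$\Theta,x{:}M\vdash t:T$.

To derive $w:M$, collect all the arrow premises of the derivations of $w:M_j$.
If some of those derivations have a final premise, keep exactly one. All these
premises are neutral on $\dom(\Theta)$, so the environment of the conclusion is
$Z_{\widehat\Theta}$, whichever premises are dropped. Dropping premises cannot
increase the weight.
\end{proof}

A \vsc{} step $t\to t'$ \textbf{expands at} $T$ if the following holds for every
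ground $\Gamma$ with $\fv(t)\subseteq\dom(\Gamma)$. Whenever $\Gamma\vdash t':T$
has a derivation of weight $m'$, the judgement $\Gamma\vdash t:T$ has one of
weight at most $m'+1$ for a $\db$-step, and at most $m'$ for an $\sv$-step.
Note that all summands of a ground environment are equal to it.

\begin{lemma}\label{lem:open}
If $t$ is not a fireball, then it has an open step that expands at every type.
\end{lemma}

\begin{proof}
By induction on $t$, which is not a value.

Let $t=t_1\,t_2$. If some $t_j$ is not a fireball, use the induction hypothesis
for it. This suffices because both application rules type each subterm once, in
the ground environment. Otherwise $t_1$ is a fireball that is not inert. Then
$t$ is a $\db$-redex, and Proposition~\ref{prop:sr} applies in mode $\circ$.

Let $t=b\es{x}{u}$. If $u$ is not a fireball, use the induction hypothesis for
$u$. If $u$ is inert, then $b$ is not a fireball. By Lemma~\ref{lem:typesort},
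$u$ has type $\ts$. So the body is typed in a ground environment, and we use
the induction hypothesis for $b$.

In the remaining case $u=wL$, with $w$ an abstraction and inert arguments in
$L$. Take the step $t\to_\sv b\{x:=w\}L$. By Lemma~\ref{lem:lists}(1), a
derivation of the reduct gives $\Gamma,\Delta\vdash b\{x:=w\}:T$ and
$\Gamma\Vdash L\rhd\Delta$. The frame $\widehat\Gamma^L$ is ground, so $\Delta$
is ground by Lemma~\ref{lem:lists}(2). Lemma~\ref{lem:share} gives
$\Gamma,\Delta,x{:}M\vdash b:T$ and $\Gamma,\Delta\vdash w:M$. Remove $\Delta$
from the first judgement by Lemma~\ref{lem:neutral}. Turn the second into
$\Gamma\vdash wL:M$ by Lemma~\ref{lem:lists}(1). Rule \textsc{es} concludes,
and the total weight has not increased.
\end{proof}

\begin{lemma}\label{lem:external}
If $t$ is not \vsc-normal, then it has an external step $t\to t'$ that expands
at both tight types. If $t$ is a fireball, so is $t'$. If $t$ is inert, so is
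$t'$, and the step is an open step placed in a context $H$.
\end{lemma}

\begin{proof}
By induction on $t$. If $t$ is not a fireball, use Lemma~\ref{lem:open}. A
fireball is not itself a redex, so otherwise some immediate subterm of $t$ is
not normal. We take the step that the induction hypothesis gives for that
subterm. In each case the claims about the shape of $t'$ follow from the
grammar. It remains to check the context of the step, and that the reduced
subterm is typed once, by a tight judgement.
\begin{itemize}
\item Let $t=\lambda x.\,b$. The context is $\lambda x.\,X$. A tight derivation
of $t'$ ends in \textsc{fin} with only the final premise, which is tight.
\item Let $t=i\,f$. The context is $H\,f$ or $i\,X$, and both belong to the
grammar $H$. The function part of $t'$ is inert, so it has type $\ts$. The last
rule is therefore \textsc{appP}, and both premises are tight.
\item Let $t=f\es{x}{i}$. The context is $f\es{x}{H}$ or $X\es{x}{i}$, and both
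are external. If $t$ is inert, then $f$ is inert. The context is then
$f\es{x}{H}$ or $H\es{x}{i}$, and both belong to the grammar $H$. The argument
of the ES in $t'$ is inert, so it has type $\ts$. Both premises of \textsc{es}
are therefore tight.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Suppose that $t$ terminates, and let $u$ be a \uscbv{} normal form of $t$. The
empty substitution is adapted to ground frames, so $t=_{\vsc}u$ by
Lemma~\ref{lem:conv}. By Theorem~\ref{thm:nf} and Lemma~\ref{lem:unfoldNF},
$u\to_\sv^* f$ for a \vsc-normal $f$. By (F1), $f$ is the \vsc{} normal form
of~$t$.

Conversely, suppose that $t$ has a \vsc{} normal form $f$. Starting from $t$,
repeatedly take the step given by Lemma~\ref{lem:external}. By (F1) and (F2),
this sequence ends at $f$ and has $\ext(t)$ $\db$-steps.

Under a ground frame $\Sigma$, every \vsc-normal term belongs to $\NF_\Sigma$,
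and it has sort $\sS$ or has the form $(\lambda x.\,b)L$. This follows by
induction on the term: function parts and ES arguments cannot have the latter
form, so they have sort $\sS$, and all frames that arise are ground. By
Proposition~\ref{prop:nftyped}(1), $f$ therefore has a tight derivation of
weight $0$ in the ground environment on $\fv(t)$. Expanding backwards along the
sequence gives a tight derivation of $t$ of weight at most $\ext(t)$.
Theorem~\ref{thm:sound} concludes.
\end{proof}

\section{Proofs of Section~\ref{sec:invariant}}\label{app:invariant}

Evaluation in place changes the bodies of abstractions. The types show that an
abstraction changed in this way is never copied afterwards.

\begin{lemma}[Copied abstractions]\label{lem:subterm}
Let $t$ be pure and terminating. In any \uscbv{} sequence from $t$, every
abstraction copied by an $\lsv$-step is pure and has size at most $|t|$.
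\end{lemma}

\begin{proof}
Call a derivation \emph{good} if every instance of \textsc{abs} or \textsc{fin}
with at least one arrow premise types a pure abstraction of size at most $|t|$.
A tight derivation of $t$ exists by Theorem~\ref{thm:complete}, and it is good.

The forward construction in the proof of Proposition~\ref{prop:sr} preserves
goodness. It reuses or discards existing instances of \textsc{abs} and
\textsc{fin}, up to neutral entries, with two exceptions. First,
Lemma~\ref{lem:split} divides an instance with arrow premises into two
instances for the same abstraction. Second, the instances that correspond to
uses of layer 5 change their subject. By the proof of Lemma~\ref{lem:layers},
these have no arrow premises.

Finally, in the case \textsc{lsv} of that proof, the copied value has type
$M_0+[\alpha]$. If it is an abstraction, it is therefore typed with an arrow
premise.
\end{proof}

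\begin{lemma}[Chains]\label{lem:chains}
Let $\Sigma$ be ground, and suppose that a clean path leads from
$(t,\Sigma,\bullet)$ to a variable target. Then $t\to_\lsv^{k}\to_\db t'$ for
some $t'$, where $k$ is at most the number of ESs in $t$. Only the last of the
$k$ steps copies an abstraction.
\end{lemma}

\begin{proof}
As in the proof of Theorem~\ref{thm:nf}, the target $x$ is bound by a use
$\Diamond\es{x}{vL}$ of layer 4, and an $\lsv$-step replaces the target by $v$.

We claim that a clean path in the reduct leads to this new occurrence of $v$,
with sort $\sA$ and mode $@$. Replace the layer $\Diamond\es{x}{vL}$ in the old
path by the uses of layer 4 that make up $\Diamond\es{x}{v}L$. Their arguments
are settled, because $vL$ is. The other layers remain valid and clean. Indeed,
their conditions concern either subterms off the path, which are unchanged, or
sorts $\sA$ and $\sS$ of subterms on the path, which are preserved by
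Lemma~\ref{lem:sortpres}.

Suppose that $v$ is an abstraction. Mode $@$ is introduced only by layer 1 and
passed on only by layer 4. So the path ends with layer 1 followed by uses of
layer 4. Hence a prefix of the path leads to a $\db$-redex, which we contract.

Suppose that $v$ is a variable $y$. Then the new occurrence is again a target,
and we repeat. To bound the repetitions, order the ESs of the written term by
the positions of their opening brackets. A step
$b\es{x}{yL}\to b'\es{x}{y}L$ keeps the same ESs in the same order. The ES that
binds $y$ either belongs to $L$ or has $b\es{x}{yL}$ inside its body. In both
cases it comes after the ES that binds $x$. So the successive steps use
distinct ESs of~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Corollary~\ref{cor:main}, it suffices to analyse one maximal sequence. While
the current term is not normal, take the clean path given by
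Lemma~\ref{lem:progress}(3). If its target is a $\db$-redex or a left side of
\textsc{gc}, contract it. If the target is a variable, perform the steps of
Lemma~\ref{lem:chains}.

The term $t$ has no ESs. Each $\db$-step adds one, and each $\gc$-step removes
at least one. By Lemma~\ref{lem:subterm}, an $\lsv$-step adds none. Hence
$g\le m$. For the same reason, there are at most $j-1$ ESs before the $j$-th
$\db$-step. Every $\lsv$-step belongs to a chain that ends in a $\db$-step, so
Lemma~\ref{lem:chains} gives
\[
e\le\sum_{j=1}^{m}(j-1)=\frac{m(m-1)}2 .
\]

Only the copying of an abstraction increases the size of a term. It happens at
most once per $\db$-step, and it adds less than $|t|$ by
Lemma~\ref{lem:subterm}. So every term in the sequence, including the last, has
size at most $(m+1)|t|$.

Free variables, sorts, settledness and membership in $\NF_\Sigma$ are computed
by structural recursion in polynomial time. The proof of
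Lemma~\ref{lem:progress} finds its path in a single descent, using these tests.
Each step of the sequence can thus be found and performed in time polynomial in
$(m+1)|t|$. There are at most $2m+m(m-1)/2$ steps, which gives the bound on the
running time.
\end{proof}

\end{document}
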